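# Two-loop on-shell self-energy diagrams of the Standard Model to all orders in ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** The five-line two-loop self-energy diagram with arbitrary masses is written, exactly in the dimension, as a sum of four single integrals over one-loop functions. Each integral involves only one of the two three-particle cuts. It follows that all coefficients of the ε-expansion are multiple polylogarithms of uniform weight when each cut contains a massless line or lies at a (pseudo)threshold. This covers the on-shell gauge sector of the Standard Model with exact dependence on $M_W/M_Z$. For the single-scale diagrams of ON-SHELL2, including the fully massive one, sixth roots of unity suffice at every order.

## 1 Introduction

Precision tests of the Standard Model require self-energy diagrams on the mass shell. At higher loop orders the two-loop diagrams are multiplied by poles in $\varepsilon$, so their finite parts are not enough. Fleischer and Kalmykov [1] reduced all two-loop on-shell diagrams with one non-zero mass to master integrals, known to the order needed at two loops [2]. They treated $M_W\ne M_Z$ by expansion in the mass difference.

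The hardest master integrals are those of the five-line F-topology, the kite. The available results fall into three groups.

- In four dimensions, one-fold representations are known for arbitrary masses [3–5].
- For one mass scale, the "sixth root of unity" constants of Broadhurst [6] were developed into an ansatz for the ε-expansion [7]. All-order results exist for particular diagrams and hypergeometric functions [8–10]. To our knowledge they do not include the fully massive kite F11111.
- To all orders in ε, the general kite is an iterated integral on two elliptic curves, one for each three-particle cut [11,12].

The last result does not decide what happens when the curves degenerate. The differential equations still couple both cuts and the square roots of four vertices, and iterated integrals of such logarithmic forms need not be polylogarithms [13].

We avoid this difficulty by separating the two cuts before integrating. The separation is a form of loop-tree duality [14]. The one-loop integrations use the shift of 't Hooft and Veltman [15] and differential equations in ε-form [16].

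Section 2 gives the exact representation (Theorem 1), the polylogarithm criterion (Theorem 2) and the single-scale result (Theorem 3). Section 3 applies them to F11111 and to unequal masses. The one-loop formulae are derived in Appendix A, the last integration in Appendix B, and the single-scale constants in Appendix C. We use the Minkowski metric and $N=4-2\varepsilon$.

## 2 The cutting relations

The lines are numbered as in [1], with $k_3=k_1-p$, $k_4=k_2-p$ and $k_5=k_1-k_2$. Put $x_i=m_i^2$, $c_i=x_i-k_i^2$ and

$$
F=\int\frac{[dk_1][dk_2]}{c_1c_2c_3c_4c_5},\qquad [dk]=\frac{d^Nk}{i\pi^{N/2}\,\Gamma(1+\varepsilon)} .
$$

We take $p=(p_0,\mathbf 0)$, $x_0=p_0^2$ and $p_0=m_0+i\eta$ with $\eta>0$. Physical values are limits $\eta\to0$. For $x_0=1$ and $x_i\in\{0,1\}$ this is the normalization of [1].

We need the Källén function $\lambda(x,y,z)=(x-y-z)^2-4yz$ and the Cayley–Menger polynomial

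$$
\begin{aligned}
B={}&x_0x_5(x_1+x_2+x_3+x_4-x_0-x_5)+x_1x_4(x_0+x_5+x_2+x_3-x_1-x_4)\\
&+x_2x_3(x_0+x_5+x_1+x_4-x_2-x_3)-x_0x_1x_3-x_0x_2x_4-x_1x_2x_5-x_3x_4x_5 .
\end{aligned}
$$

For $B=0$ the kite reduces to simpler diagrams [17,18], so we assume $B\neq0$.

### 2.1 F-topology

For a forward on-shell vector $q$ let $d\tilde q=d^{N-1}q/[\pi^{1-\varepsilon}\Gamma(1+\varepsilon)\,q^0]$. Define

$$
T(k_1^2,k_3^2)=\int\frac{[dk_2]}{c_2c_4c_5},\qquad
\Psi(P_1,y_1;P_2,y_2)=\int\frac{d\tilde p}{[y_1-(p+P_1)^2]\,[y_2-(p+P_2)^2]} .
$$

In $\Psi$ the vector $p$ is $p_0$ times a unit vector running over the forward hyperboloid. Let $q_i$ denote on-shell vectors of mass $m_i$. The four terms of our representation have the following data.

| term | path of $\sigma$ | $\lambda$ | $\lambda'$ | $x$ | $X$ |
|---|---|---|---|---|---|
| 1 | $x_0+x_1-2p_0E,\ E\ge m_1$ | $\lambda(\sigma,x_0,x_1)$ | $\lambda(\sigma,x_4,x_5)$ | $x_3$ | $T(x_1,\sigma)$ |
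| 45 | $(q_4+q_5)^2\ge(m_4+m_5)^2$ | $\lambda(\sigma,x_4,x_5)$ | $\lambda(\sigma,x_0,x_1)$ | $x_3+i0$ | $\Psi(q_4,x_2;\,q_4+q_5,x_1)$ |
| 3 | $x_0+x_3+2p_0E,\ E\ge m_3$ | $\lambda(\sigma,x_0,x_3)$ | $\lambda(\sigma,x_2,x_5)$ | $x_1$ | $T(\sigma,x_3)$ |
| 25 | $(q_2+q_5)^2\ge(m_2+m_5)^2$ | $\lambda(\sigma,x_2,x_5)$ | $\lambda(\sigma,x_0,x_3)$ | $x_1+i0$ | $\Psi(-q_2,x_4;\,-q_2-q_5,x_3)$ |

All paths are oriented from left to right. Put $f(\sigma)=\lambda^{1/2-\varepsilon}X$, and let $b(\sigma)$ be $B$ with $x$ replaced by $\sigma$.

In terms 3 and 25 the coefficient of $\sigma^2$ in $b$ is $-x_4$. If $x_4=0$, the coefficient of $\sigma$ is $(x_0-x_2)(x_5-x_3)$. For the other two terms, exchange $1\leftrightarrow3$ and $2\leftrightarrow4$.

**Lemma 1.** *The function $\varepsilon^2f$ is the first component of a vector $u$ satisfying*

$$
du=\varepsilon\sum_a M_a\,u\;d\ln r_a .\tag{1}
$$

*The $M_a$ are constant rational matrices. The $r_a$ are rational in $\sigma,\sqrt\lambda,\sqrt{\lambda'}$, with zeros and poles only at $\sigma=0,\infty$ and at the zeros of $\lambda\lambda'b$. For $0<\varepsilon<1/2$,*

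$$
|f|\le C\,|b|^{-\varepsilon}\bigl(1+\bigl|\ln|\sigma|\bigr|+\bigl|\ln|\lambda|\bigr|+\bigl|\ln|b|\bigr|\bigr).\tag{2}
$$

*The bound is uniform as $\eta\to0$, with one exception. If $P_1^2=0$, then $\Psi$ contains a term proportional to $\ln(y_1-x_0)$, which does not depend on $y_2$.*

The proof is in Appendix A, where $f$ is given as a one-fold integral of elementary functions.

**Theorem 1.** *Let $\eta>0$ and $0<\varepsilon<1/2$. Exclude the two cases $x_2=0,\ x_1=x_5$ and $x_4=0,\ x_3=x_5$. Then*

$$
(1-2\varepsilon)\,x_0^{1-\varepsilon}F=h\sum_{\text{four terms}}\int\frac{f(\sigma)\,d\sigma}{x-\sigma},\qquad
h=\frac{\Gamma(1-\varepsilon)}{\Gamma(1+\varepsilon)\Gamma(1-2\varepsilon)} .\tag{3}
$$

*Proof.* Restrict the integral to $|\mathbf k_1|<\Lambda$ and integrate over the energies at fixed $E_i=(\mathbf k_i^2+x_i)^{1/2}$. The $k_2^0$ integral is a rational function of $k_1^0$. Its positive-energy poles are $E_2+E_5$ and $p_0+E_4+E_5$, where the lines $(2,5)$ or $(4,5)$ are on shell. Lines 1 and 3 add the poles $E_1$ and $p_0+E_3$. Closing the contour on these four poles gives

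$$
F=\int d\tilde q_1\frac{T}{c_3}+\int d\tilde q_3\frac{T}{c_1}
+\int\frac{d\tilde q_2\,d\tilde q_5}{c_1c_3c_4}+\int\frac{d\tilde q_4\,d\tilde q_5}{c_1c_2c_3}.\tag{4}
$$

Energy denominators that contain $p_0$ cannot vanish. The only other denominators of indefinite sign are $E_1-E_2-E_5$ and $E_3-E_4-E_5$, and their poles cancel in the sum. To separate the terms, replace $E_5$ by $E_5-i0$. This gives the Feynman prescription in $T$ and the $+i0$ in the table.

For a function of $\sigma=(q\pm p)^2$, angular integration gives

$$
d\tilde q=\frac{h}{1-2\varepsilon}\,x_0^{\varepsilon-1}\lambda^{1/2-\varepsilon}\,d\sigma .\tag{5}
$$

This accounts for terms 1 and 3. In the third term of (4), apply (5) to $q_2$ and the light-cone measure (A.1) to $q_5$. The result is $x_0^{\varepsilon-1}$ times a measure symmetric in $p,q_2,q_5$, namely the power $-\varepsilon$ of their Gram determinant times the differentials of their three scalar products. We may therefore fix $(q_2+q_5)^2=\sigma$ and integrate over $p$ instead. This gives term 25, and term 45 follows in the same way.

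It remains to let $\Lambda\to\infty$. In term 25 we have $|c_4|\ge C(1+E_2)$ and $|c_3|\ge C(1+E_2+E_5)$, where $C$ depends on $\eta$. Formula (A.2), applied to this majorant, bounds the σ-integrand by $O(\sigma^{-1-2\varepsilon}\ln\sigma)$ at infinity. At the lower end, $f$ vanishes with $\lambda$ if $x_2>0$. If $x_2=0$, then $f$ is integrable there and, by assumption, the pole is elsewhere. Term 45 is analogous. Terms 1 and 3 converge by (2), since the assumptions make $b$ non-constant. ∎

Terms 1 and 45 contain only the square roots of the cut $(1,4,5)$, and terms 3 and 25 only those of the cut $(2,3,5)$. The two pairs of roots never have to be rationalized together.

### 2.2 V- and J-topologies

Here the known dispersion representation of the subloop [19] is sufficient:

$$
V=\int d\sigma\,\rho(\sigma)\,\frac{B_0(x_4)-B_0(\sigma)}{\sigma-x_4},\qquad
J=\int d\sigma\,\rho(\sigma)\,B_0(\sigma).\tag{6}
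$$

The integrals run over $\sigma\ge(m_3+m_5)^2$, with

$$
\rho=\frac{h\,\sigma^{\varepsilon-1}}{1-2\varepsilon}\,\lambda(\sigma,x_3,x_5)^{1/2-\varepsilon},\qquad
B_0(\sigma)=\frac1\varepsilon\int_0^1dt\,[\sigma t+x_2(1-t)-x_0t(1-t)]^{-\varepsilon}.
$$

A dot on line 2 is obtained by differentiating $B_0$ with respect to $x_2$.

Partial integration expresses $B_0$ and this derivative through the functions $\varphi_l$ and the boundary terms of Eq. (A.4). Thus each integrand in (6) is a combination of components of a system of the form (1). The coefficients are rational in $\varepsilon$, $\sigma$ and the square roots of $\lambda(\sigma,x_3,x_5)$ and $\lambda(\sigma,x_0,x_2)$. At large $\sigma$ every term carries a factor $\sigma^{-\varepsilon}$ or $\sigma^{-2\varepsilon}$, so the integrals are defined by continuation in $\varepsilon$.

### 2.3 Master integrals

Multiple polylogarithms of weight $n$ are the iterated integrals

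$$
G(a_1,\dots,a_n;z)=\int_0^z\frac{dt}{t-a_1}\,G(a_2,\dots,a_n;t).
$$

**Theorem 2.** *Let $B\ne0$. Suppose that each of the cuts $(1,4,5)$ and $(2,3,5)$ either*

*(i) contains a massless line, or*

*(ii) has masses obeying $m_0=|m_a\pm m_b\pm m_c|$ for some choice of signs, with $\eta\to0$.*

*If one of the cuts has no massless line, assume also that the Källén functions of the four vertices are non-zero.*

*Then the coefficient of $\varepsilon^n$ in $(1-2\varepsilon)x_0F$ is a rational linear combination of multiple polylogarithms of weight $n+3$. Their arguments are algebraic in the masses and $x_0$. If both cuts are of type (i), this holds for all complex $x_0$, and for real $x_0$ wherever the limit is finite.*

*Proof.* For the cut $(2,3,5)$, the zeros of $\lambda\lambda'$ are $(m_0\pm m_3)^2$ and $(m_2\pm m_5)^2$. In case (i) one of $\lambda,\lambda'$ is a perfect square. In case (ii) they have a common zero $a$. In the variable $1/(\sigma-a)$ both radicands are then linear up to square factors, so the two roots lie on a line or a conic.

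In either case $\sigma,\sqrt\lambda,\sqrt{\lambda'}$ are rational functions of one variable $w$. The other cut has its own such variable. The system (1) and the form $d\sigma/(x-\sigma)$ now have only simple poles in $w$, with rational residues.

At any ordinary point, $u$ is given by the $t$-integrals of Appendix A. By Lemma 2 of Appendix B, their coefficients are polylogarithms of the appropriate weight. A second application of Lemma 2 performs the σ-integration. The factors $h$ and $x_0^{\varepsilon}$ preserve the weight.

Suppose that both cuts are of type (i). We have then proved the claim for complex $x_0$ under the assumptions of Theorem 1. The two excluded cases follow by a limit in $x_5$, since $F$ is continuous in the masses for complex $x_0$. Real $x_0$ is a further limit. A finite limit of polylogarithms with algebraic arguments is again of this form, with the same weight [20].

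Suppose that one cut is fully massive. Label the lines so that this cut is $(2,3,5)$. The vertex condition has three consequences:

- Theorem 1 applies, and the exceptional logarithm of Lemma 1 stays finite.
- Each $b$ keeps its non-zero degree at $\eta=0$.
- Each pole $x$ is an ordinary point of (1), or it is $x_1=0$, which lies outside its paths.

By (2) we may take $\eta\to0$ under the integral sign. The argument above then applies on each interval between singular points. ∎

Under the same conditions on the cut, (6) and Lemma 2(b) show that $V$ and $J$ are polylogarithmic to all orders, with algebraic coefficients.

For one mass scale the arguments can be specified. Let $\mathcal Z_6$ be the $\mathbb Q$-algebra spanned by the values $G(a_1,\dots,a_n;1)$, where each $a_i$ is zero or a sixth root of unity. It contains $i\pi$, $\ln2$, $\ln3$ and all $\zeta(n)$.

**Theorem 3.** *Let $x_0=1$ and $x_i\in\{0,1\}$.*

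*(a) For each of the masters F11111, F00111, F10101, F10110, F01100, F00101, F10100 and F00001, the coefficient of $\varepsilon^n$ in $(1-2\varepsilon)F$ is an element of $\mathcal Z_6$ of weight $n+3$.*

*(b) Every two-loop on-shell self-energy integral, with arbitrary integer indices and scalar numerators, has all its Laurent coefficients in $\mathcal Z_6+\sqrt{-3}\,\mathcal Z_6$.*

*Proof.* Part (a) is proved in Appendix C.

For (b) we use the reduction of [1]. It expresses every such integral, with coefficients rational in $N$, through:

- the eight kites of part (a);
- V1111, V1001, J111 and two J011 integrals;
- two-loop vacuum integrals and products of one-loop integrals;
- products of Γ-functions with arguments in $\mathbb Z+\mathbb Z\varepsilon$, and phases $e^{i\pi\varepsilon}$.

For the V and J masters use (6) with $x_2=1$. The massive vacuum integral is the formula for $V$ with $B_0$ replaced by a one-loop tadpole. The singular points are $\sigma=0,1,4,\infty$. The substitution $\sigma=2+w+1/w$ rationalizes the roots and sends these points to sixth roots of unity, $0$ and $\infty$.

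At $\sigma=1$ the polynomial in $B_0$ is $1-t+t^2$, whose zeros are sixth roots of unity. Lemma 2 therefore gives first these boundary values, which include the massive one-loop integral, and then the integrals (6). The Γ-functions and phases contribute only $\zeta(n)$ and $i\pi$. ∎

## 3 Use of the representation

Consider first F11111. Put $\sigma=-(1-y)^2/y$ in term 1 and $\sigma=(1+y)^2/y$ in the other terms. Equations (3), (A.2) and (A.3) give, for $0<\varepsilon<1/2$,

$$
(1-2\varepsilon)\,\mathbf{F11111}=h\,\mathrm{Re}\!\int_0^1\!dy\left(\frac{1-y^2}{y}\right)^{1-2\varepsilon}
\left[\frac{\tau(y)}{1-y+y^2}+\frac{\tau(-y)-\chi_+(y)-\chi_-(y)}{1+y+y^2}\right],\tag{7}
$$

where

$$
\varepsilon\,\tau(y)=2\,\mathrm{PV}\!\!\int_0^1\!dt\,\frac{(1-t+t^2)^{-\varepsilon}}{t-y/(1+y)}
+\int_0^1\!dt\,\frac{[1+t(1-t)(1-y)^2/y]^{-\varepsilon}}{t-1/(1-y^2)},
$$

$$
\varepsilon\,\chi_\pm(y)=\int_0^\infty\!dt\,\frac{(1\pm t+t^2)^{-\varepsilon}-[(1\pm t)(1\pm t/y)]^{-\varepsilon}}{t\pm1/(1-y)} .
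$$

Each of the four terms has a triple pole in $\varepsilon$, while the diagram is finite. This provides a check. As $y\to0$, the real part of $\varepsilon$ times the square bracket in (7) behaves as

$$
-2\ln y+4K-M-2[\psi(1)-\psi(\varepsilon)]
+\frac{y^{\varepsilon}}{\varepsilon}(1+2\cos\pi\varepsilon)\frac{\Gamma^2(1-\varepsilon)}{\Gamma(1-2\varepsilon)} ,
$$

with

$$
K=\int_0^1\frac{dt}{t}\bigl[(1-t+t^2)^{-\varepsilon}-1\bigr]=\tfrac13\zeta(2)\,\varepsilon+O(\varepsilon^2),
$$

$$
M=\sum_\pm\mathrm{PV}\!\!\int_0^\infty dt\,\frac{(1\pm t+t^2)^{-\varepsilon}}{t\pm1}=\frac1\varepsilon-\tfrac43\zeta(2)\,\varepsilon+O(\varepsilon^2).
$$

On integrating this asymptotic form against $y^{2\varepsilon-1}/\varepsilon$, the triple and double poles cancel and $-2\zeta(2)/(3\varepsilon)$ is left. The rest of the integral has a pole only through $\chi_\pm=-\ln y/(2\varepsilon)+O(1)$. It contributes

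$$
\frac1\varepsilon\int_0^1\frac{dy}{y}\ln(1+y+y^2)=\frac{2\zeta(2)}{3\varepsilon},
$$

so all poles cancel.

We turn to unequal masses. Take the on-shell $W$ and $Z$ self-energies in Feynman or Landau gauge, with massless light fermions and without Higgs or top lines. Suppose that all three lines of a cut are massive. Charge conservation then requires an even number of charged lines among them and the external line. The four masses are equal in pairs, which is condition (ii).

The vertex condition also holds. A vertex with three massive lines has non-zero Källén function, because $M_Z<2M_W$. Now let line 1 be massless and the cut $(2,3,5)$ massive. Pairing makes $x_0=x_3$ equivalent to $x_2=x_5$, and these two equalities imply $B=0$. So for $B\ne0$ the two vertices of line 1 have non-zero Källén functions. The other positions of a massless line follow by symmetry.

Theorem 2 therefore applies to every finite master kite of this sector, and Section 2.2 applies to the V and J masters. No expansion in $1-M_W^2/M_Z^2$ is needed. For example, the diagram expanded to second order in Section 3 of [1] has $x_1=x_4=M_Z^2$ and all other $x_i=M_W^2$. Both of its cuts are of type (ii), and $B=2M_Z^4(2M_W^2-M_Z^2)\neq0$.

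The same argument covers the on-shell top and Higgs self-energies in the gaugeless limit. There fermion number replaces charge, and $M_H$ and $M_t$ differ by less than a factor of two.

## 4 Conclusion

Equation (3) is an exact representation of the kite in which the two three-particle cuts are separated. It gives a sufficient condition for the whole ε-expansion to be polylogarithmic. It also extends the analytic results behind ON-SHELL2 to every order, with sixth roots of unity as the only arguments.

We have not proved a converse of Theorem 2, nor reduced the higher coefficients to a minimal basis of constants. Cuts such as $W\to WZH$ lie outside Theorem 2, although (3) still holds for them.

## Appendix A. The one-loop functions

Let $v^\pm$ be light-cone components in the plane of the external vectors. For an on-shell vector $q$ with $q^+=\xi$ and $q^-=\bar\xi$, the transverse integration gives

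$$
d\tilde q=\frac{\sin\pi\varepsilon}{\pi\varepsilon}\,(\xi\bar\xi-q^2)^{-\varepsilon}\,d\xi\,d\bar\xi .\tag{A.1}
$$

The denominators of $\Psi$ are $A_k-\xi P_k^--\bar\xi P_k^+$, where $A_k=y_k-x_0-P_k^2$. Take partial fractions in $\bar\xi$ and use

$$
\int_{x_0/\xi}^\infty d\bar\xi\,\frac{(\xi\bar\xi-x_0)^{-\varepsilon}}{\bar\xi-z}=\frac{\pi}{\sin\pi\varepsilon}\,(x_0-\xi z)^{-\varepsilon}.
$$

The result is

$$
\Psi=\frac1{\varepsilon D}\int_0^\infty d\xi\,\frac{Q_2^{-\varepsilon}-Q_1^{-\varepsilon}}{\xi-\xi_0},\qquad
Q_k=x_0-A_kt+P_k^2t^2,\quad t=\frac{\xi}{P_k^+}.\tag{A.2}
$$

Here $D=P_1^-P_2^+-P_2^-P_1^+=\pm\sqrt\lambda$ and $\xi_0=(A_1P_2^+-A_2P_1^+)/D$. The contour is the ray through $p_0$. If $P_1^2=0$ we choose $P_1^+=0$, and the term with $Q_1$ is absent.

For the triangle, $T=\int d^2\alpha\,Q^{-1-\varepsilon}$, where $Q$ is the Feynman polynomial. Let $\xi,\bar\xi$ be the components of $\alpha_4p+\alpha_5k_1$, measured from the stationary point of $Q$. Then $Q=Q_0+\xi\bar\xi$ and $d^2\alpha=d\xi\,d\bar\xi/\sqrt\lambda$. Stokes' theorem gives an integral around the Feynman triangle,

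$$
\sqrt\lambda\;T=\frac1\varepsilon\oint\bigl(Q^{-\varepsilon}-Q_0^{-\varepsilon}\bigr)\frac{d\xi}{\xi}.\tag{A.3}
$$

We choose the light-cone axes so that each side vector has $P^+\ne0$. Continuation to complex kinematics only deforms the contours.

In both formulae, the value of $Q$ at the pole is minus the squared transverse momentum on the maximal cut. By the Cayley–Menger formula this value is $Q_0=-b/\lambda$.

**Differential equations.** Each side contributes an integral $\varphi_0$ from the family

$$
\varphi_j=\int\frac{Q^{-\varepsilon}\,dt}{t-t_j},\qquad Q=\kappa\prod_{l\ge1}(t-t_l)^{n_l},\qquad n_0=0,
$$

taken over $[0,1]$ or a half-line. Exactly one side depends on $\sigma$ through $Q$. It has $\kappa=\sigma$ and discriminant $\lambda'$. Differentiation, followed by partial integration and partial fractions, gives

$$
d\varphi_j=-\varepsilon\varphi_j\,d\ln\kappa-\varepsilon\sum_{l\ne j}n_l(\varphi_j-\varphi_l)\,d\ln(t_j-t_l)
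+\Bigl[Q^{-\varepsilon}\,d\ln(t_j-t)\Bigr]_{\text{ends}} .\tag{A.4}
$$

Boundary terms at infinity or at a zero of $Q$ vanish by continuation in $\varepsilon$.

For $j=0$ the diagonal term is $-\varepsilon\varphi_0\,d\ln Q_0$, which is the same on all sides. The boundary terms appear to introduce new singularities where $t_0$ meets a corner. However, two adjacent sides have the same $Q$ and the same $\xi$ at their common corner. Their boundary terms therefore combine into $Q^{-\varepsilon}d\ln(P'^+/P^+)$, where $P$ and $P'$ are the two side vectors. If the pole sits at a corner identically in $\sigma$, the equation for the sum follows by continuity. When $Q_1$ is absent, the unpaired term contains only $d\ln t_0$, with $t_0=A_1/D$.

Thus $\varepsilon^2f$, the functions $\varepsilon\lambda^{-\varepsilon}\varphi_l$ with $l\geq1$, and the corner values $(\lambda Q)^{-\varepsilon}$ satisfy a system (1).

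To locate its singularities, note that $P^+P^-$ is a constant or $\sigma$, and that the non-zero component of a null side is proportional to $\sqrt\lambda$. Away from $\sigma=0,\infty$ and $\lambda=0$, the ratios $P'^+/P^+$ are therefore finite and non-zero, and all $t_j$ are finite. The differences $t_0-t_l$ can then vanish only with their product $Q_0/\kappa$, that is, at $b=0$. The remaining differences vanish only at $\lambda'=0$.

**The bound.** On a shell $R\le|t-t_0|\le2R$,

$$
\left|\frac{Q(t)}{Q_0}\right|^{-\varepsilon}\le\prod_l\left(1+\frac{2R}{|t-t_l|}\right)^{n_l\varepsilon}.
$$

For $2\varepsilon<1$, each shell therefore contributes at most $C|Q_0|^{-\varepsilon}$.

Shells much larger than all $|t_0-t_l|$ form a convergent geometric series. So do shells much smaller than all these distances, once $Q_0^{-\varepsilon}$ is subtracted. The subtracted pieces of adjacent sides cancel at their common corner.

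The distances $|t_0-t_l|$ are bounded by powers of $|\sigma|^{\pm1}$ and $|\lambda|^{-1}$, and their product is $|Q_0/\kappa|$. The number of remaining shells is hence bounded by the logarithms in (2). An unpaired corner leaves the term $x_0^{-\varepsilon}\ln t_0$, which is the stated exception. Since $|\lambda Q_0|=|b|$, Lemma 1 follows. ∎

## Appendix B. The last integration

We use the following version of the standard integration of hyperlogarithms [16,20]. Let $S\subset\mathbb C$ be finite, and let

$$
du=\varepsilon\sum_{a\in S}M_a\,u\,\frac{dw}{w-a}
$$

with rational matrices $M_a$. Near $a$ we have $u=P(w)(w-a)^{\varepsilon M_a}u_a$ with $P(a)=1$. We call $u_a$ the regularized value. At infinity the local variable is $1/w$.

Let $\mathcal Z$ be a $\mathbb Q$-algebra with a notion of weight. Assume that it contains $2\pi i$ and the regularized iterated integrals with letters in $S$ between points of $S\cup\{\infty\}$. A series $\sum c_n\varepsilon^n$ is called *pure* if $c_n\in\mathcal Z$ has weight $n$.

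For $S=\{0\}\cup\{\text{sixth roots of unity}\}$ we may take $\mathcal Z=\mathcal Z_6$. Indeed, every path is composed of small arcs and of images of $[0,1]$ under rotations and inversion.

**Lemma 2.** *Suppose that one $u_a$ is pure. Integrate between points of $S\cup\{\infty\}$. At a divergent end, continue in $\varepsilon$ and drop any remaining powers of $\ln(w-a)$.*

*(a) If $\omega$ is a rational combination of the forms $dw/(w-a)$, then $\varepsilon\int u_1\omega$ is pure.*

*(b) If $\omega$ is a rational form with poles in $S\cup\{\infty\}$ and coefficients in a field $\mathbb K\supset S$, then the Laurent coefficients of $\int u_1\omega$ lie in $\mathbb K\mathcal Z$.*

*Proof.* Regularized values at different points are related by the path-ordered exponential, which is pure. So every $u_a$ is pure.

Adjoin the component $v=\varepsilon\int^w u_1\omega$, normalized by $v_a=0$ at the initial point. The enlarged system has the same form, so $v_a$ is also pure at the final point. Let $\omega_a$ be the residue of $\omega$ at an end $a$. Near that end,

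$$
v\simeq v_a+\varepsilon\,\omega_a\int_1^{w-a}\frac{dz}{z}\,\bigl(z^{\varepsilon M_a}u_a\bigr)_1 .
$$

The finite part is $v_a-\omega_a(M_a^{-1}u_a)_1$. Here $M_a^{-1}$ is the inverse on the generalized eigenspaces with non-zero eigenvalue, and zero on the remaining one. This matrix is rational, which proves (a).

For (b), partial integration expresses

$$
\Bigl(1-\frac{\varepsilon M_a}{n-1}\Bigr)\int \frac{u\,dw}{(w-a)^n},\qquad n\ge2,
$$

through integrals with lower poles and boundary terms. The boundary terms are $\mathbb K(\varepsilon)$-linear in the regularized values. Induction on the order of the poles reduces (b) to (a). ∎

## Appendix C. The single-scale master integrals

Write a kite as the string $x_1x_2x_3x_4x_5$. The diagram is symmetric under $(12)(34)$ and $(13)(24)$. It is therefore enough to treat the five integrals

$$
11111,\quad01011,\quad01110,\quad01010,\quad00001,
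$$

which are F11111, F10101, F10110, F10100 and F00001, and the three differences

$$
\delta_1=00111-00011,\qquad \delta_2=10110-10010,\qquad \delta_3=10101-10001-00101+00001 .
$$

In the notation of [1],

$$
\delta_1=\mathrm{F00111}-\mathrm{F00101},\quad \delta_2=\mathrm{F10110}-\mathrm{F01100},\quad \delta_3=\mathrm{F10101}-2\,\mathrm{F00101}+\mathrm{F00001}.
$$

The differences remove divergences of individual terms of (3). These occur when a massless line 2 or 4 meets two lines of equal mass. Some summands of $\delta_3$ are excluded from Theorem 1, but its proof applies to $\delta_3$ as a whole, by the estimates in Step 2.

**Step 1: the singular points.** At $\eta=0$, the polynomials $b$ that occur are:

| $x_2x_4x_5$ | $b(\sigma)$ |
|---|---|
| 111 | $\sigma(3-\sigma)$ or $-(\sigma-1)^2$ |
| 110 | $-(\sigma-1)^2$ or $-(\sigma^2-\sigma+1)$ |
| 001 | $-1$ or $\sigma-2$ |
| 011 | $-(\sigma-1)^2$ in terms 3, 25; $\ -1$ in terms 1, 45 |
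| 010 | $-\sigma^2$ in terms 3, 25; $\ -1$ in terms 1, 45 |

In the first three rows, the two entries correspond to the values 1 and 0 of whichever of $x_1,x_3$ is not replaced by $\sigma$. Each of $\lambda,\lambda'$ is $\sigma(\sigma-4)$, $(\sigma-1)^2$ or $\sigma^2$.

For $b=-(\sigma^2-\sigma+1)$ and $b=\sigma-2$, both $\lambda$ and $\lambda'$ equal $(\sigma-1)^2$. We take $w=\sigma$ and $w=\sigma-1$, respectively. In all other cases the singular points lie in $\{0,1,3,4,\infty\}$, and we take $\sigma=2+w+1/w$.

In every case the singular points in $w$ are $0$, $\infty$ or sixth roots of unity. Changing the local variable between $\sigma$ and $w$ introduces only $i\pi$ and $\ln3$.

**Step 2: the limit $\eta\to0$.** We check that it can be taken under the integral sign.

*Large $\sigma$.* For the five single integrals, $b$ keeps its non-zero degree, and (2) gives a uniform majorant. The same holds for terms 3 and 25 of $\delta_1$ and $\delta_2$, where the exceptional logarithm cancels. In term 1 of these differences the kernel is $1/(1-\sigma)+1/\sigma=O(\sigma^{-2})$. In their term 45 the denominators $c_1,c_2$ have no zeros, and the majorant of Theorem 1 holds also at $\eta=0$. In $\delta_3$ all four kernels are $O(\sigma^{-2})$.

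*A pole at the end of a path.* There $\lambda=0$ and $b\neq0$, so $Q_0\to\infty$ and hence $t_0\to\infty$. In each case $\sqrt\lambda\,X=O(\sqrt\lambda)$ uniformly in $\eta$:

- For $T$ this follows from (A.3).
- For term 45 with $x_4=1$, the function $\Psi$ is bounded.
- The only other cases are terms 25 and 45 of $\delta_3$. There $t_0=\pm x_0/\sqrt\lambda$, and the difference of the two factors $Q_2^{-\varepsilon}$ is $O(t^{-1-2\varepsilon})$.

*Interior points.* The singular points inside the paths are $\sigma=0$ in term 1, the simple zeros $\sigma=2$ and $\sigma=4$, and $\sigma=1$ in term 25 of $\delta_2$. In the last case the pole $1+i0$ and the branch point $x_0$ both lie above the path. No path is pinched, so the limit only fixes the side on which each point is passed.

**Step 3: the boundary values.** The components $\varphi_l$ with $l\ge1$, together with the corner values, form a closed subsystem.

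On a constant side, the zeros of $Q$ lie in $\{0,1,e^{\pm i\pi/3}\}$, up to $t\to-t$. The same is true at $\sigma=1$ on the σ-dependent side if both of its masses equal 1. If one of those masses vanishes, the $\varphi_l$ are Gauss functions of $\sigma$, whose regularized values at $\sigma=0$ are Beta functions. By Lemma 2, the subsystem is pure in $\mathcal Z_6$.

It remains to find one regularized value of the first component $\varepsilon^2f$.

*The function $T$.* At the finite end of the path, $f$ vanishes like a power whose exponent stays positive as $\varepsilon\to0$. Its regularized value is therefore zero. Where $b\ne0$, this was shown in Step 2. By the table, $b$ vanishes at the end in only two situations. For $x_2x_4x_5=111$, the Feynman polynomial is positive there and $T$ is bounded. For $x_2x_4x_5=011$ and $x_3=0$, we have $Q=(\alpha_4+\alpha_5)^2+\alpha_2\alpha_5(1-\sigma)$, so $T=O(|\sigma-1|^{-2\varepsilon})$ while $\sqrt\lambda=\sigma-1$.

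*The function $\Psi$ with $P_1^2=1$.* In all cases that occur, its first denominator has no zero. So $\Psi$ is bounded at the end of the path, and the regularized value of $\varepsilon^2f$ is again zero.

*The function $\Psi$ with $P_1^2=0$.* In $\delta_1$ and $\delta_2$ we have $t_0=0$. The integral then involves only the end points of the contour and the zeros of $Q_2$. It is pure by the argument given for the subsystem.

In $00001$ and $\delta_3$ we have $t_0=\pm1/(\sigma-1)$. As $\sigma\to1$, the region $t\sim|t_0|$ dominates and gives

$$
\varepsilon^2f\;\to\;\pm\frac{\pi\varepsilon}{\sin2\pi\varepsilon}\,e^{2\pi ik\varepsilon},\qquad k\in\{0,\pm1\},
$$

which is pure. In $\delta_3$ the separate summands are integrated with a common cutoff in $\sigma-1$. The logarithms dropped in Lemma 2 cancel between them.

Lemma 2(a) now shows that $\varepsilon^3$ times each term of (3) is pure in $\mathcal Z_6$. Since $h$ is pure, so is $\varepsilon^3(1-2\varepsilon)F$. This proves Theorem 3(a). ∎
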